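\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\begin{document}
\title{Optimal Bounds on the Edit Sensitivity\\ of the Run-Length Burrows--Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one insertion, deletion, or substitution in a string of length $n$ whose Burrows--Wheeler transform (BWT) has $r$ runs creates $\bigO(\min\{r\log n/\log r,\sqrt n\})$ additional runs, and that binary strings attain this bound for every $r$. The best previous upper bound was $\bigO(r\log r\log n)$ (Akagi et al., 2023). The known lower bounds were $\Omega(\log n)$ for constant $r$ and $\Omega(\sqrt n)$ for $r=\Theta(\sqrt n)$ (Giuliani et al., 2021 and 2025). We also show that the worst-case increase caused by $k$ edits is $\Theta(\min\{r\log n/\log(r/k),\sqrt{nk}\})$ whenever $k\le r/\log^2n$ and $k\le n^{1-\epsilon}$, for a constant $\epsilon>0$. In particular, if $r\ge n^{\epsilon}$, then even $r^{1-\epsilon}$ adversarial edits enlarge the run-length BWT by only a constant factor. Our main tool is a counting argument that resembles the multi-level LF-shortcuts that Kempa (SODA 2019) used to construct compressed suffix arrays.
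\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform (BWT)~\cite{BW} permutes the symbols of a text by sorting the contexts that follow them. On a repetitive text of length $n$, the result consists of few runs of equal symbols. Their number $r$ determines the size of the run-length FM-index~\cite{MNSV} and of the $r$-index~\cite{GNP}, and it governs the running time of algorithms that construct such indexes~\cite{Kempa}.

Repetitive collections, such as genomes or versioned documents, arise through small modifications, so it matters how much a modification can enlarge an index. M\"akinen et al.~\cite{MNSV} analyzed the expected effect on $r$ of random mutations in copies of a random string. Akagi et al.~\cite{AFI} began the systematic study of the worst case, which they called the \emph{sensitivity} of a compressor. For LZ77 it is well understood. One edit at most doubles the number of phrases~\cite{AFI}, and recent work extends the analysis to $k$ edits~\cite{BHLZ,Inenaga}.

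The BWT is harder to analyze, because one edit can move almost every suffix in the sorted order. Giuliani et al.~\cite{Novel,Bit} found strings on which an edit raises $r$ from $2$ to $\Theta(\log n)$, and strings with $r=\Theta(\sqrt n)$ on which it adds $\Theta(\sqrt n)$ runs. On the other side, Akagi et al.~\cite{AFI} showed that the edited string has $\bigO(r\log r\log n)$ runs. Their argument passes through the substring complexity $\delta$, which an edit barely changes, and then applies the bound $r=\bigO(\delta\log\delta\log n)$ of Kempa and Kociumaka~\cite{KK}. For $k$ edits the same route gives $\bigO((r+k)\log(r+k)\log n)$. As functions of $n$, these results leave the multiplicative sensitivity between $\log n$ and $\log^2n$, and the additive sensitivity between $\sqrt n$ and $n$.

\paragraph*{Our Contribution}
Let $\Delta_k(n,r)$ be the largest increase in the number of BWT runs that at most $k$ edits can cause in a string of length at most $n$ with at most $r$ runs. We show that, for $2\le r\le n$,
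\[
\Delta_1(n,r)=\Theta\Big(\min\Big\{\frac{r\log n}{\log r},\ \sqrt n\Big\}\Big).
\]
This closes both gaps. It also shows that the factor $\log r$ in the bound of~\cite{AFI} belongs in the denominator. We then prove that
\[
\Delta_k(n,r)=\Theta\Big(\min\Big\{\frac{r\log n}{\log (r/k)},\ \sqrt{nk}\Big\}\Big)
\]
whenever $k\le r/\log^2n$ and $k\le n^{1-\epsilon}$. The lower bound uses a binary alphabet for one edit and $\bigO(k)$ symbols for $k$ edits. Outside this range of $k$ we obtain upper bounds but do not determine $\Delta_k$. The upper bounds also cover operations that delete, move, or copy whole substrings.

We use an observation behind Kempa's run-length compressed suffix array~\cite[Section~6]{Kempa}, which builds on~\cite{GNP}. The LF-mapping moves a block of the BWT rigidly until the block meets a run boundary. Hence blocks can be arranged in levels whose sizes differ by a factor $\tau$, and on each level only the blocks at the $r$ boundaries matter. Kempa uses this to store shortcuts. We assign similar levels to the block between the old and the new location of a suffix, and show that each level contributes only $\bigO(r+k\tau)$ places where a new run can appear. For a single edit we can then afford $\tau=r$.

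Following the moved suffixes by LF-steps goes back to the BWT update algorithm of Salson et al.~\cite{SLLM}. Our $\sqrt{nk}$ bound is an unbalanced version of the charging argument for irreducible LCP values~\cite{KMP,KK}. The lower bound for small $r$ combines continued fractions with the known link between interval exchanges and the BWT~\cite{FZ}.

\section{Preliminaries}

A \emph{run} is a maximal substring of equal symbols. We often use two facts: a subsequence has no more runs than the whole string, and inserting a string of equal symbols adds at most two runs. Logarithms are binary unless a base is given, and $\prec$ is the lexicographic order.

We treat a text $T$ as cyclic. The \emph{rotation} at a position is the infinite string obtained by reading $T$ cyclically from that position. The string $\BWT(T)$ lists the symbols preceding the $|T|$ rotations, in the lexicographic order of the rotations, and $r(T)$ is its number of runs. Texts ending with a sentinel $\$$ are a special case, so all our upper bounds apply to them.

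Equal rotations are preceded by equal symbols. We call the distinct rotations $S_1\prec\dots\prec S_p$ the \emph{rows} of $T$ and write $L[j]$ for the symbol preceding $S_j$. Then $L$ has $r(T)$ runs. The \emph{LF-mapping} is the permutation given by $S_{\LF[j]}=L[j]S_j$. It is increasing on rows with a common symbol $L[j]$. If exactly $g$ rows are smaller than a string $Z$, then the number of rows smaller than $cZ$ is
\begin{equation}\label{eq:bs}
|\{j: L[j]<c\}|+|\{j\le g: L[j]=c\}|.
\end{equation}
This is the backward search formula~\cite{FM}.

We say that $T'$ is \emph{assembled from $k$ pieces of $T$} if, up to a cyclic shift,
\[
T'=X_1V_1\cdots X_kV_k,
\]
where each \emph{piece} $X_i$ is a possibly empty substring of $T^\infty$ and $|V_i|\le1$. An \emph{edit} inserts, deletes, or substitutes one symbol. The result of at most $k\ge1$ edits is assembled from $k$ pieces, since the part after the last edit and the part before the first edit form a single piece.

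\section{Tracking the Edited Text}\label{sec:track}

In Sections~\ref{sec:track}--\ref{sec:sqrt}, the text $T'$ is assembled from $k$ pieces of $T$, both texts have length at most $n$, and $r=r(T)$. Rows, $L$, and $\LF$ always refer to $T$. We fix an integer parameter $\tau\in[2..n]$.

\subsection{Entries and Gaps}

Let $Y_i$ be the rotation of $T'$ that follows the piece $X_i$. Let $Y_i^\circ$ be the rotation of $T$ that follows some fixed occurrence of $X_i$. For $u=(i,t)$ with $0\le t\le|X_i|$, let $P_u$ be the length-$t$ suffix of $X_i$ and put
\[
Z_u=P_uY_i,\qquad R_u=P_uY_i^\circ .
\]
Thus $Z_u$ is a rotation of $T'$, and $R_u$ is the row it came from. The \emph{gap} $g_u\in[0..p]$ is the number of rows smaller than $Z_u$.

If $t<|X_i|$, we call $u$ an \emph{entry}. Its \emph{symbol} $c_u$ is the symbol before $P_u$ in $X_i$. Writing $u^+=(i,t+1)$, we have $Z_{u^+}=c_uZ_u$ and $R_{u^+}=c_uR_u$. By~\eqref{eq:bs}, $g_{u^+}$ depends only on $g_u$ and $c_u$.

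We order the entries by $Z_u$, break ties lexicographically by $(i,t)$, and denote this order by $<$. Their symbols, in this order, spell $\BWT(T')$ without the at most $k$ symbols of $V_1,\dots,V_k$.

The \emph{default symbol} of gap $g$ is $L[\min(g+1,p)]$. An entry is \emph{foreign} if its symbol is not the default symbol of its gap. A \emph{foreign segment} is a maximal sequence of consecutive foreign entries with a common gap and a common symbol.

\begin{lemma}\label{lm:segments}
If there are $F$ foreign segments, then $r(T')\le r+2F+2k$.
\end{lemma}
\begin{proof}
Insert the symbols of all entries into $L$, in order, each at its gap. The non-foreign entries add no runs, and each foreign segment adds at most two. Deleting the symbols of $L$ and inserting at most $k$ further symbols gives $\BWT(T')$.
\end{proof}

\subsection{Blocks}

Piece $i$ and its entries are \emph{low} if $Y_i\preceq Y_i^\circ$, and \emph{high} otherwise. The \emph{block} of $u$ is, in the two cases respectively,
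\[
B_u=\{j: Z_u\preceq S_j\preceq R_u\}\qquad\text{or}\qquad B_u=\{j: R_u\preceq S_j\prec Z_u\}.
\]
It is a nonempty interval of rows, all of which begin with $P_u$. A low block starts at row $g_u+1$ and a high block ends at row $g_u$. We call that row the \emph{neighbor} of $u$.

\begin{lemma}\label{lm:step}
For every entry $u$, we have $B_{u^+}=\{\LF[j]: j\in B_u,\ L[j]=c_u\}$.
\end{lemma}
\begin{proof}
A row between $c_uZ_u$ and $c_uR_u$ begins with $c_u$, so it equals $c_uS_j$ for some $j$ with $L[j]=c_u$. Prepending $c_u$ preserves all comparisons.
\end{proof}

Hence blocks never grow along a piece. The \emph{loss} $|B_u|-|B_{u^+}|$ of an entry is the number of rows $j\in B_u$ with $L[j]\ne c_u$.

\subsection{Levels}

The \emph{level} of an entry $u$ is $\lfloor\log_\tau|B_{u^+}|\rfloor$. A \emph{class} consists of all low entries, or of all high entries, of one level. The number of classes is
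\[
H\le2(1+\log_\tau n)=\bigO(\log_\tau n).
\]
The entries of one piece in one class have consecutive values of $t$. We call the one with the smallest $t$ \emph{initial} and the one with the largest $t$ \emph{final}. A class has at most $k$ entries of either kind. An entry of level $\ell$ is \emph{lossy} if its loss is at least $\tau^\ell$.

\begin{lemma}\label{lm:lossy}
A class has at most $k\tau$ lossy entries. If $u$ and $v$ have the same class and gap, $c_u\ne c_v$, and $|B_u|\ge|B_v|$, then $u$ is lossy.
\end{lemma}
\begin{proof}
Let $\ell$ be the level. The losses of the non-initial entries of one piece in the class sum to less than $\tau^{\ell+1}-\tau^\ell$. So each piece has at most $\tau$ lossy entries in the class.

For the second claim, both blocks extend from the same neighbor in the same direction, so $B_v\subseteq B_u$. The block $B_v$ contains $|B_{v^+}|\ge\tau^\ell$ rows with symbol $c_v$, and $u$ loses all of them.
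\end{proof}

We can now prove the main counting lemma. When an entry disagrees with its neighbor, the end of its block jumps to a run boundary. Many different gaps may jump to the same boundary, but such merges must be balanced by branchings, and branchings require lossy entries.

\begin{lemma}\label{lm:main}
The foreign entries $u$ of one class give at most $D:=2r+k(\tau+1)$ distinct pairs $(g_u,c_u)$.
\end{lemma}
\begin{proof}
Form a directed multigraph with one edge from $g_u$ to $g_{u^+}$ for each distinct pair $(g_u,c_u)$, where $u$ ranges over the class. Let $E$ be its edge set and $V$ the set of endpoints. In each gap with an outgoing edge, choose an entry of the class with the smallest block. By Lemma~\ref{lm:lossy}, all entries of the class with this gap and another symbol are lossy. Thus $|E|\le|V|+k\tau$.

Call an edge a \emph{jump} if its symbol differs from the symbol of $L$ at the neighbor, and let $d$ be the number of jumps. Consider a jump given by a low entry $u$. The first $j\in B_u$ with $L[j]=c_u$ begins a run of $L$, and $g_{u^+}=\LF[j]-1$ by Lemma~\ref{lm:step}. For a high entry, the last such $j$ ends a run and $g_{u^+}=\LF[j]$. In either case the jumps of the class have at most $r$ distinct heads.

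Every vertex is the head of an edge or the gap of an initial entry. Therefore $|V|\le(|E|-d)+r+k$, which gives $d\le r+k(\tau+1)$.

Finally, if a foreign entry does not give a jump, then it is high and its pair is $(g,L[g])$ with $L[g]\ne L[g+1]$. There are fewer than $r$ such pairs.
\end{proof}

\section{Upper Bound for a Single Edit}\label{sec:one}

Lemma~\ref{lm:main} limits the number of gaps that receive foreign entries. It remains to limit how often the symbols alternate inside a gap. For $k=1$ we do this using periodicity.

Reversing the order of the alphabet reverses both BWTs, so we may assume that the only piece is low. We identify the entry $(1,t)$ with $t$. List the symbols of the entries of gap $g$ by increasing $t$, and let $\beta_g$ be the number of runs in this list.

\begin{lemma}\label{lm:order}
In the order $<$, the symbols of the entries of gap $g$ form at most $5\beta_g$ runs.
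\end{lemma}
\begin{proof}
All entries in this proof have gap $g$. We first show the following claim: if $t_1,t_2,t$ is an increasing sequence of integers with $Z_t\preceq Z_{t_1}$ and $Z_t\preceq Z_{t_2}$, then all entries $s\in[t_2..t-1]$ have the same symbol.

Both $Z_{t_1}$ and $Z_{t_2}$ lie between $Z_t$ and $S_{g+1}$, so both begin with $P_t$. Removing the first $q=t_2-t_1$ symbols of $Z_{t_2}$ gives $Z_{t_1}$, so $P_t$ has period $q$. The string $c_sP_s$ is a suffix of $P_t$ and $s\ge q$. Hence $c_s=P_s[q]=S_{g+1}[q]$, which proves the claim.

Now consider a boundary between two runs of the list, and let $s$ be the entry just after it. Among the entries later than $s$ in the list, if there are any, let $t$ minimize $Z_t$. By the claim, at most one entry $t'$ before the boundary satisfies $Z_{t'}\succeq Z_t$. Mark $s$ and, if it exists, $t'$.

After doing this for all $\beta_g-1$ boundaries, any two unmarked entries from different runs are ordered by $<$ as they are in the list. So the unmarked entries form at most $\beta_g$ runs in the order $<$, and the marked ones add at most $4(\beta_g-1)$.
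\end{proof}

\begin{theorem}\label{thm:one}
If $k=1$, then $r(T')\le r+\bigO((r+\tau)\log_\tau n)$. In particular, for $r\ge2$, we have $r(T')=\bigO(r\log n/\log r)$.
\end{theorem}
\begin{proof}
Let $f_g$ be the number of runs of non-default symbols in the list of gap $g$. If $f_g\ge1$, then $\beta_g\le2f_g+1\le3f_g$. By Lemma~\ref{lm:order}, there are at most $15\sum_gf_g$ foreign segments.

Let $t$ be the first entry of a run counted by $f_g$. If no earlier entry of the list is in the class of $t$, charge the run to this class and the pair $(g,c_t)$. By Lemma~\ref{lm:main}, this happens at most $HD$ times.

Otherwise, as levels are monotone in $t$, the entry just before $t$ in the list is in the same class. It has a different symbol and a block at least as large, so it is lossy by Lemma~\ref{lm:lossy}. This happens at most $H\tau$ times.

Hence $\sum_gf_g\le H(D+\tau)$, and Lemma~\ref{lm:segments} gives the first bound. The second follows with $\tau=r$.
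\end{proof}

\section{Upper Bound for Multiple Edits}\label{sec:many}

Lemma~\ref{lm:order} does not compare entries of different pieces. For general $k$ we instead follow pairs of entries as they move together, and count how often something between them drops out. We use the fact that a partial injection of a finite set into itself has as many elements without an image as elements without a preimage.

The map $u\mapsto u^+$ is a bijection from the non-final to the non-initial entries of each class. For non-final entries $u,y,v$ with $c_u=c_v$, our tie-breaking rule gives
\begin{equation}\label{eq:between}
u^+<y^+<v^+\quad\Longleftrightarrow\quad u<y<v\ \text{ and }\ c_y=c_u .
\end{equation}

\subsection{Links}

A \emph{link} is a pair of entries $u<v$ with the same class and gap, such that no entry of that class lies between them. The entries strictly between $u$ and $v$ are \emph{inside} the link, and they all share its gap. An entry is inside at most $H$ links, one per class. A link \emph{advances} to $(u^+,v^+)$ if $c_u=c_v$, neither entry is final, and $(u^+,v^+)$ is a link. Advancing is injective.

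\begin{lemma}\label{lm:links}
At most $4k\tau H$ links do not advance.
\end{lemma}
\begin{proof}
Fix a class. At most $2k\tau$ of its links have $c_u\ne c_v$, since then $u$ or $v$ is lossy. At most $2k$ have a final endpoint.

For any other link, $u^+$ and $v^+$ share a gap, and by~\eqref{eq:between} they are consecutive among the non-initial entries of the class. So the link advances unless an initial entry of the class lies between $u^+$ and $v^+$. Each initial entry stops at most one link in this way. The total is at most $2k\tau+3k\le4k\tau$ per class.
\end{proof}

\subsection{Crossings}

A \emph{crossing} is a pair $((u,v),K)$ of a link and a class $K$ that has an entry inside the link. It \emph{advances} to $((u^+,v^+),K)$ if the link advances and some non-final $y\in K$ inside it has $c_y=c_u$. By~\eqref{eq:between}, the result is again a crossing. This map is also injective.

\begin{lemma}\label{lm:crossings}
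At most $5k\tau H^2$ crossings do not advance.
\end{lemma}
\begin{proof}
It suffices to count the crossings without a preimage. By Lemma~\ref{lm:links}, at most $4k\tau H$ links have no preimage, and they belong to at most $4k\tau H^2$ crossings.

Any other crossing has the form $((u^+,v^+),K)$, where $(u,v)$ advances. If a non-initial entry $y^+\in K$ is inside $(u^+,v^+)$, then by~\eqref{eq:between} the crossing $((u,v),K)$ is a preimage. Otherwise an initial entry of $K$ is inside $(u^+,v^+)$. There are at most $kH$ initial entries, each inside at most $H$ links.
\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:many}
For every $k$, we have $r(T')\le r+\bigO(r\log_\tau n+k\tau\log_\tau^2n)$.
\end{theorem}
\begin{proof}
We count foreign segments by their largest entries $u$. If $u$ is the largest entry of its class in its gap, then it is determined by the class and the pair $(g_u,c_u)$. By Lemma~\ref{lm:main}, there are at most $HD$ such segments.

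Otherwise there is a link $(u,v)$, which determines the segment. Let $y$ be the successor of $u$ in the order $<$. It lies in the same gap, and $c_y\ne c_u$ because the segment is maximal. Let $K$ be the class of $y$. There are three cases.
\begin{enumerate}
\item We have $y=v$. Then the link does not advance, which happens at most $4k\tau H$ times.
\item The entry $y$ is inside the link and the crossing $((u,v),K)$ does not advance. This happens at most $5k\tau H^2$ times.
\item The entry $y$ is inside the link and the crossing advances. Then some $y'\in K$ inside the link has $c_{y'}=c_u\ne c_y$, so $y$ or $y'$ is lossy. At most $k\tau H\cdot H$ links have a lossy entry inside.
\end{enumerate}
Thus $F\le HD+10k\tau H^2$, and Lemma~\ref{lm:segments} completes the proof.
\end{proof}

\section{Upper Bound in Terms of the Length}\label{sec:sqrt}

We now bound the increase independently of $r$. A new run yields two occurrences of a string that are preceded by different symbols. The argument of~\cite{KMP} charges such a pair to the rarer of the two symbols. We split the charge unevenly, because one occurrence belongs to one of only $k$ pieces, and these can pay much more.

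\begin{theorem}\label{thm:sqrt}
For every $k$, we have $r(T')\le r+\bigO(\sqrt{nk\log_\tau n}+k\tau\log^2n)$. If $k\le n^{1-\epsilon}$ for a constant $\epsilon>0$, then $r(T')\le r+\bigO(\sqrt{nk})$.
\end{theorem}
\begin{proof}
Sort the $n'\le2n$ positions of $T$ and $T'$ together by their rotations, and list the preceding symbols. Call a run of this list \emph{new} if it contains no position of $T$. Deleting the new runs leaves $r$ runs, and $\BWT(T')$ is a subsequence of the list. So $r(T')-r$ is at most twice the number of new runs.

At most $k$ new runs contain no entry. In each other new run choose an entry $u=(i,t)$. Put $\ell=\lceil\sqrt{(n/k)\log_\tau n}\,\rceil$. At most $k\ell$ chosen entries have $t<\ell$, so assume $t\ge\ell$.

The rotation $R_u$ belongs to a position outside the run. Let $x$ be the position adjacent to the run on that side. Its rotation lies between $Z_u$ and $R_u$, so it begins with $P_u$. It is preceded by a symbol $c'\ne c_u$. Each position serves as $x$ for at most two runs.

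Let $\occ(Q)$ be the number of the $n'$ positions whose rotation begins with $Q$. For $h\in[0..t-1]$, let $Q$ be the length-$h$ prefix of $P_u$. Since $\occ(c'Q)+\occ(c_uQ)\le\occ(Q)$, we have
\[
\text{(a)}\ \ \occ(c'Q)\le\occ(Q)/\tau\qquad\text{or}\qquad\text{(b)}\ \ \occ(c_uQ)\le(1-1/\tau)\occ(Q).
\]
Give the run type (a) if (a) holds for at least $t/2$ values of $h$, and type (b) otherwise.

Fix an end position and extend a string ending there to the left, one symbol at a time. Its value of $\occ$ starts at $n'$, never grows, and stays positive. Hence at most $\log_\tau n'$ steps shrink it as in (a), and at most $\tau\ln n'$ steps shrink it as in (b).

Summing over end positions, at most $n'\log_\tau n'$ pairs $(x,h)$ satisfy (a). So there are at most $4(n'/\ell)\log_\tau n'$ runs of type (a).

For type (b), consider the chosen entries with $2^j\le t<2^{j+1}$. The string $Q$ ends $t-h<2^{j+1}$ symbols before the end of its piece, which leaves at most $k2^{j+1}$ end positions. Each of these entries uses at least $2^{j-1}$ steps of kind (b), and different entries use different steps. So there are at most $4k\tau\ln n'$ such entries for each of the $\bigO(\log n)$ values of $j$.

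Adding the counts gives the first bound. For the second, take $\tau=\lceil n^{\epsilon/4}\rceil$. Then $\log_\tau n=\bigO(1)$ and $\tau\log^2n=\bigO(n^{\epsilon/2})=\bigO(\sqrt{n/k})$.
\end{proof}

\section{Lower Bounds}

\subsection{Basic Tools}

Suppose that a text contains $W^2$. The rotations starting at positions $2,\dots,|W|+1$ of this occurrence begin with the $|W|$ cyclic shifts of $W$, and they are preceded by the same symbols as in $W$. So they spell $\BWT(W)$ as a subsequence of the BWT of the text. We call them the \emph{reference rotations}. Below, $\#$ is a new symbol smaller than all others.

\begin{lemma}\label{lm:lyndon}
If $W$ is smallest among its cyclic shifts, then $r(W^2\#)\le r(W)+2$.
\end{lemma}
\begin{proof}
The text $W^2\#$ is assembled from one low piece of $W$, with $Y_1^\circ=W^\infty=S_1$. The block for $t=0$ is $\{1\}$. By Lemma~\ref{lm:step}, every block $B_u$ then consists of the row $R_u$ alone. So no entry is foreign, and Lemma~\ref{lm:segments} applies.
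\end{proof}

\begin{lemma}\label{lm:binary}
Let $U$ be a string over $[0..\sigma]$, and let $\phi$ replace each symbol $c$ by $01^c$. Then $r(U)\le r(\phi(U))\le2r(U)+\sigma+1$.
\end{lemma}
\begin{proof}
The rotations of $\phi(U)$ that begin with $0$ are ordered like the rotations of $U$. For $j\in[0..\sigma]$, the rotations beginning with $1^j0$ are consecutive. Their part of the BWT is obtained from $\BWT(U)$ by deleting the symbols smaller than $j$, writing $0$ for $j$, and writing $1$ for larger symbols.

If $\BWT(U)$ has $r_j$ runs of $j$, then this part has at most $2r_j+1$ runs, which gives the upper bound. Each pair of adjacent symbols $c\ne c'$ in $\BWT(U)$ gives its own run boundary in part $\min(c,c')$, which gives the lower bound.
\end{proof}

\subsection{Texts with Many Runs}

The next bound is due to Giuliani et al.~\cite{Bit}. For completeness we give a short proof with a different family.

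\begin{lemma}\label{lm:sqrt-lb}
For every $m\ge2$ there is a binary text of length $\bigO(m^2)$ with at most $8m+10$ BWT runs in which one edit adds at least $2(m-1)$ runs.
\end{lemma}
\begin{proof}
Let $\ta<\tb$. Concatenate the strings $\tb^{\min(x,2m+2-x)}\ta^x$ for $x\in[1..2m+1]$, with $x=m+1$ placed last, and append $\tb\ta^{m+1}$. Call the result $W$. Exactly $2m+2$ rotations begin with $\ta$ and are preceded by $\tb$, and the same holds with the symbols exchanged. Hence $r(W^3)=r(W)\le8m+10$.

For $t\in[1..m]$, the rotations beginning with $\tb^t\ta$ form a group sorted by decreasing length of the first run of $\ta$. The first rotation of the group has $x=2m+2-t$ and the last has $x=t$. Both are preceded by $\ta$.

Now replace the last $\tb$ of $W^3$ by $\ta$. For each $t\in[2..m]$, the new text has a rotation that begins with $\tb^t\ta^{2m+3}$ and is preceded by $\tb$. Among the reference rotations of the prefix $W^2$, it falls between groups $t-1$ and $t$, where it adds two runs.
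\end{proof}

\subsection{Texts with Few Runs}

To match Theorem~\ref{thm:one}, the block must meet $\Omega(r)$ run boundaries on every level, and from new gaps each time. We let $\LF$ be a cyclic shift of the rows and place the boundaries along the path of the block.

Fix $m\ge2$ and $J\ge1$. Let $q_0=0$, $q_1=1$, and $q_{j+1}=2mq_j+q_{j-1}$. Put $N=2J+3$, $p=q_N$, and $\alpha=q_{N-1}$, so that $\gcd(\alpha,p)=1$. Write $\|x\|$ for the distance from $x$ to the nearest multiple of $p$. We need a classical property of continued fractions.

\begin{lemma}\label{lm:cf}
For $1\le j<N$, we have $q_j\alpha\equiv(-1)^{j-1}q_{N-j}\pmod p$, and $\|s\alpha\|\ge q_{N-j}$ whenever $0<|s|<q_{j+1}$.
\end{lemma}
\begin{proof}
The vectors $e_j=(q_j,(-1)^{j-1}q_{N-j})$ satisfy $e_0=(0,-p)$, $e_1=(1,\alpha)$, and $e_{j+1}=2me_j+e_{j-1}$. So every pair $e_j,e_{j+1}$ is a basis of the lattice $\{(s,x):x\equiv s\alpha\pmod p\}$. If $(s,x)=\lambda e_j+\mu e_{j+1}$ and $0<|s|<q_{j+1}$, then $\lambda\ne0$ and $\lambda\mu\le0$. Hence $|x|=|\lambda|q_{N-j}+|\mu|q_{N-j-1}\ge q_{N-j}$.
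\end{proof}

Let $i\in[1..m]$, and let $h$ range over the even numbers in $[2..N-1]$. Put $d_h(i)=i$ if $4$ divides $h$, and $d_h(i)=m+1-i$ otherwise. For even $j\in[2..2J]$ define
\[
M_i=\Big(\alpha\sum_hd_h(i)q_h\Big)\bmod p,\qquad
s_j(i)=\sum_{h\le j}d_h(i)q_h,\qquad
o_j(i)=\sum_{h>j}d_h(i)q_{N-h}.
\]
Lemma~\ref{lm:cf} and telescoping sums of $2mq_x=q_{x+1}-q_{x-1}$ give
\begin{equation}\label{eq:so}
s_j(i)\,\alpha\equiv M_i+o_j(i),\qquad 1\le s_j(i)\le q_{j+1}-2,\qquad 0<o_j(i)<q_{N-j}/2 .
\end{equation}
When $i$ grows by one, $s_j(i)$ changes by $\pm(q_j-q_{j-2}+\cdots)$ and $o_j(i)$ changes by $\mp\eta_j$, where $\eta_j=q_{N-j-2}-q_{N-j-4}+\cdots$ and the sign depends only on $j$. Since $q_{x+2}>2q_x$, both alternating sums are positive and $\eta_2>\eta_4>\dots>\eta_{2J}$. Thus, for fixed $j$, the numbers $s_j(i)$ are distinct, and as we pass through them in increasing order, $o_j(i)$ drops by $\eta_j$ at each step.

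We call $0$, $p-\alpha$, and $M_1,\dots,M_m$ the \emph{marks}.

\begin{lemma}\label{lm:far}
Let $j\in[2..2J]$ be even and let $1\le s\le q_{j+1}-2$. Then $\|s\alpha-M\|>q_{N-j}/2$ for every mark $M$, except for $M_i$ when $s=s_j(i)$.
\end{lemma}
\begin{proof}
For the marks $0$ and $p-\alpha$, apply Lemma~\ref{lm:cf} to $s$ and $s+1$. For $M_i$, apply it to $s-s_j(i)$ and use~\eqref{eq:so}.
\end{proof}

\begin{lemma}\label{lm:log-lb}
For all $m\ge2$ and $J\ge1$ there is a binary text of length at most $(2m+1)^{2J+4}$ with at most $3m+7$ BWT runs in which one insertion adds at least $(J-7)m$ runs.
\end{lemma}
\begin{proof}
In this proof rows are numbered from $0$. Cut $[0..p-1]$ into intervals that start at the marks. The cyclic permutation $f(x)=(x+\alpha)\bmod p$ translates each interval. Label the intervals $1,2,\dots$ in the order of their images, and let $L[x]$ be the label of $x$. Put $S_x=L[f^{-1}(x)]\,L[f^{-2}(x)]\cdots$.

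If $x<y$, then $S_x[1]\le S_y[1]$. In case of equality, $f^{-1}(y)-f^{-1}(x)=y-x$, and the argument repeats. Equality cannot persist, since the orbit of $x$ reaches $p-1$. So $S_0\prec\dots\prec S_{p-1}$ are the rows of $W=S_\alpha[1..p]$, with $\BWT(W)=L$ and $\LF=f$. In particular, $r(W)\le m+2$.

The text $W^2\#$ is assembled from one low piece of $W$, with $Y_1^\circ=S_\alpha$. Index its entries by $s=t+1$. The block of entry $s$ ends at row $\rho(s)=s\alpha\bmod p$, and the block of entry $1$ is $[0..\alpha]$. Let $\theta(s)$ be the distance from $\rho(s)$ down to the largest mark not exceeding it. Every symbol of $L$ forms a single run. So, by Lemma~\ref{lm:step}, the block of entry $s\ge2$ starts at row
\[
\rho(s)-\min_{1\le s'<s}\theta(s').
\]

Fix an even $j\in[2..2J]$. By~\eqref{eq:so} and Lemma~\ref{lm:far}, we have $\theta(s_j(i))=o_j(i)$, and $\theta(s)>q_{N-j}/2$ for all other $s\le q_{j+1}-2$. Take any $s=s_j(i)$ except the smallest one. The minimum above equals $o_j(i)+\eta_j$, which is less than $q_{N-j}/2$. So the block starts at row $M_i-\eta_j$, and by Lemma~\ref{lm:far} its only mark is $M_i$.

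Therefore entry $s$, whose symbol is $L[M_i]$, falls strictly inside the run of $L$ that precedes row $M_i$. Its gap determines $M_i$ and $\eta_j$. The $M_i$ are distinct by Lemma~\ref{lm:far}, and so are the $\eta_j$. Hence the $J(m-1)$ entries obtained in this way have distinct gaps.

All these entries have $t<p$. So their rotations are not reference rotations of $W^2\#$, and their comparisons with reference rotations are decided within $p$ symbols. Each of them adds two runs to the subsequence $\BWT(W)$, and thus $r(W^2\#)\ge2J(m-1)\ge Jm$.

Finally, apply Lemma~\ref{lm:binary} with $\#=0$ and $\sigma=m+2$. The text $\phi(W^2)$ has at most $3m+7\le7m$ runs, while $\phi(W^2)0$ has at least $Jm$. Since $p\le(2m+1)^{2J+2}$, the length of $\phi(W^2)$ is at most $2p(m+3)\le(2m+1)^{2J+4}$.
\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:tight-one}
For all sufficiently large $n$ and all $r\in[2..n]$,
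\[
\Delta_1(n,r)=\Theta(\min\{r\log n/\log r,\ \sqrt n\}).
\]
The lower bound is attained by binary texts.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:one} with $\tau=r$ and from Theorem~\ref{thm:sqrt}.

For $r<26$, we use the fact that Fibonacci words have two BWT runs and that one edit raises this to a number logarithmic in their length~\cite{Novel,Bit}. Let $r\ge26$. If $n\ge r^{24}$, apply Lemma~\ref{lm:log-lb} with $m=\lfloor(r-7)/3\rfloor$ and $J=\lfloor\frac12\log_rn\rfloor-2\ge10$. The text has length at most $n$, and the increase is $\Omega(r\log_rn)$. If $n<r^{24}$, the claimed bound is $\Theta(\min\{r,\sqrt n\})$, and Lemma~\ref{lm:sqrt-lb} attains it.
\end{proof}

\begin{theorem}\label{thm:tight-many}
Fix $\epsilon>0$. For all sufficiently large $n$, all $1\le k\le n^{1-\epsilon}$, and all $r$ with $k\log^2n\le r\le n$,
\[
\Delta_k(n,r)=\Theta(\min\{r\log n/\log(r/k),\ \sqrt{nk}\}).
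\]
\end{theorem}
\begin{proof}
The edited text has length at most $2n$. Apply Theorem~\ref{thm:many} with $\tau=\lceil\sqrt{r/k}\,\rceil$. Then $k\tau\log_\tau n=\bigO(r)$, so the increase is $\bigO(r\log n/\log(r/k))$. Theorem~\ref{thm:sqrt} gives the other upper bound.

For the lower bound we may assume $k\ge2$. Let $W$ be a text attaining $\Delta=\Delta_1(\lfloor n/(2k)\rfloor,\lfloor r/(2k)\rfloor)$, and let $W'$ be its edited version. After shifting both cyclically, $W$ is smallest among its shifts. Take $\kappa=\lfloor k/2\rfloor$ copies $W_i,W_i'$ of this pair over disjoint ranges of symbols, and put
\[
T=W_1^2\#\cdots W_\kappa^2\#,\qquad T'=(W_1')^2\#\cdots(W_\kappa')^2\# .
\]
Then $|T|\le n$, and the two texts differ by at most $k$ edits.

The rotations of $T$ that start in $W_i^2$ are consecutive in the sorted order. They have the same order and preceding symbols as in $W_i^2\#$. Only $\kappa$ other rotations exist, so $r(T)\le\kappa(r(W)+3)\le r$ by Lemma~\ref{lm:lyndon}. The reference rotations of the strings $(W_i')^2$ show that $r(T')\ge\kappa\,r(W')$.

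The increase is therefore at least $\kappa(\Delta-3)$. The claim follows from Theorem~\ref{thm:tight-one} and $\log(n/k)\ge\epsilon\log n$.
\end{proof}

\section{Other Operations}

Our upper bounds require only that $T'$ be assembled from few pieces. These may overlap in $T$ and may appear in any order. We note two consequences.

\subsection{Substrings and Sentinels}

Any substring of $T$ is assembled from one piece of $T$. Likewise, each of $T$ and $T\$$ is assembled from one piece of the other. Theorems~\ref{thm:one} and~\ref{thm:sqrt} thus give the following.

\begin{theorem}
Let a text of length $n$ have $r\ge2$ BWT runs. Taking a substring, appending a sentinel, or removing a sentinel adds $\bigO(\min\{r\log n/\log r,\sqrt n\})$ runs.
\end{theorem}

Giuliani et al.~\cite{Bit} showed that $r(T)$ and $r(T\$)$ can differ by a factor $\Theta(\log n)$ or by an additive term $\Theta(\sqrt n)$. Both separations are therefore the largest possible.

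\subsection{Block Edits}

A \emph{block edit} is an ordinary edit, or the deletion or move of a substring, or the insertion of a substring of the original text. Each block edit creates $\bigO(1)$ pieces. Theorem~\ref{thm:many} with $\tau=\lceil r^{\epsilon}\rceil$ gives the following.

\begin{theorem}
Fix $\epsilon\in(0,1)$. Let $T$ and $T'$ have length at most $n$, and let $r=r(T)\ge n^\epsilon$. If $T'$ is obtained from $T$ by at most $r^{1-\epsilon}$ block edits, then $r(T')=\bigO(r)$.
\end{theorem}

\section{Concluding Remarks}

We have determined the worst-case effect of one edit for all $r$. For $k\ge2$ edits, our bounds need not match when $k>r/\log^2n$ or $k=n^{1-o(1)}$. It would also be interesting to attain the bound of Theorem~\ref{thm:tight-many} over a binary alphabet, and to carry the analysis over to the bijective BWT.

\begin{thebibliography}{99}
\bibitem{AFI} T.~Akagi, M.~Funakoshi, and S.~Inenaga. Sensitivity of string compressors and repetitiveness measures. \emph{Information and Computation}, 291, 2023.
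\bibitem{BHLZ} G.~Bathie, P.~Huber, G.~Lagarde, and A.~Zemmari. The $k$-bit sensitivity of LZ77. arXiv:2602.19649, 2026.
\bibitem{BW} M.~Burrows and D.~J. Wheeler. A block-sorting lossless data compression algorithm. Technical Report 124, Digital Equipment Corporation, 1994.
\bibitem{FZ} S.~Ferenczi and L.~Q. Zamboni. Clustering words and interval exchanges. \emph{Journal of Integer Sequences}, 16, 2013.
\bibitem{FM} P.~Ferragina and G.~Manzini. Indexing compressed text. \emph{Journal of the ACM}, 52(4), 2005.
\bibitem{GNP} T.~Gagie, G.~Navarro, and N.~Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. \emph{Journal of the ACM}, 67(1), 2020. Preliminary version in SODA 2018.
\bibitem{Novel} S.~Giuliani, S.~Inenaga, Zs.~Lipt\'ak, N.~Prezza, M.~Sciortino, and A.~Toffanello. Novel results on the number of runs of the Burrows--Wheeler-Transform. In \emph{SOFSEM}, 2021. arXiv:2008.08506.
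\bibitem{Bit} S.~Giuliani, S.~Inenaga, Zs.~Lipt\'ak, G.~Romana, M.~Sciortino, and C.~Urbina. Bit catastrophes for the Burrows--Wheeler Transform. \emph{Theory of Computing Systems}, 2025. arXiv:2404.10426.
\bibitem{Inenaga} S.~Inenaga. Tight bounds on the sensitivity of LZ77 under $k$ edits. arXiv:2611.39263, 2026.
\bibitem{KMP} J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi. Permuted longest-common-prefix array. In \emph{CPM}, 2009.
\bibitem{Kempa} D.~Kempa. Optimal construction of compressed indexes for highly repetitive texts. In \emph{SODA}, 2019.
\bibitem{KK} D.~Kempa and T.~Kociumaka. Resolution of the Burrows--Wheeler transform conjecture. In \emph{FOCS}, 2020. arXiv:1910.10631.
\bibitem{MNSV} V.~M\"akinen, G.~Navarro, J.~Sir\'en, and N.~V\"alim\"aki. Storage and retrieval of highly repetitive sequence collections. \emph{Journal of Computational Biology}, 17(3), 2010.
\bibitem{SLLM} M.~Salson, T.~Lecroq, M.~L\'eonard, and L.~Mouchard. A four-stage algorithm for updating a Burrows--Wheeler transform. \emph{Theoretical Computer Science}, 410(43), 2009.
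\end{thebibliography}

\end{document}
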